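\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{main}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb C}
\renewcommand{\P}{\mathbb P}
\newcommand{\G}{\mathbb G}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cF}{\mathcal F}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cV}{\mathcal V}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Res}{Res}

\title{On the algebraization of webs of high rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

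\begin{document}

\begin{abstract}
Let $r\geq 2$, $n\geq 2$ and $d\geq r(n-1)+2$. Among the $d$-webs of
codimension $r$ in dimension $rn$, we determine the largest rank of those
which are not algebraizable in the classical sense, and the largest rank of
those which are nowhere algebraic in a much wider sense. We also prove that
every semi-extremal web is an algebraic incidence web.
\end{abstract}

\maketitle

How many abelian relations does it take to force a web to be algebraic?
Pirio and Tr\'epreau \cite{PT} proved that, in codimension $r\geq2$ and for
$d$ large enough, the greatest possible number is sufficient. Here we find
the exact number. We begin by stating the result; precise definitions are
given in Chapter~1.

\smallskip
Consider a $d$-web of codimension $r\geq 2$ on a germ of complex manifold of
dimension $rn$, with $n\geq2$, and put $q(d)=d-r(n-1)-2$. By a theorem of
Chern and Griffiths \cite{CG}, its rank is at most the coefficient
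$\rho_{r,n}(d)$ of $T^{q(d)}$ in the series
\[
\frac1{(1-T)^2(1-T^{n-1})^r}.
\]
The web is \emph{algebraizable} if it is isomorphic to a germ of the web
which a projective variety of dimension $r$ and degree $d$ in $\P^{r+n-1}$
defines on the Grassmannian of $(n-1)$-planes. The main theorem of \cite{PT}
says that a web of rank $\rho_{r,n}(d)$ with $q(d)\geq n-1$ is
algebraizable, except perhaps when $n\geq3$ and $q(d)=2n-3$. In that case it
is algebraic in a generalized sense. We call a web \emph{transcendental} if
there is no point near which, in suitable coordinates, its foliations all
have algebraic first integrals.

\smallskip
Put $e=\max(2n-2,3)$. Let $\tau_{r,n}(d)$ and $\sigma_{r,n}(d)$ be,
respectively, the coefficients of $T^{q(d)}$ in
\[
\frac1{(1-T)^2(1-T^{n-1})^{r-1}(1-T^n)}
\quad\text{and}\quad
\frac{1-T^e}{(1-T)^2(1-T^{n-1})^{r-1}(1-T^n)(1-T^{e-1})}.
\]

\begin{main}
Let $r\geq2$, $n\geq2$ and $d\geq r(n-1)+2$.

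The largest rank of a $d$-web of codimension $r$ in dimension $rn$ which is
not algebraizable is
\[
\max\big(\rho_{r,n}(d-1),\ \sigma_{r,n}(d)\big).
\]

The largest rank of such a web which is transcendental is
\[
\max\big(\rho_{r,n}(d-1),\ \tau_{r,n}(d)\big).
\]
\end{main}

For smaller $d$, all webs have rank zero. For large $d$, both numbers equal
$\rho_{r,n}(d-1)$: a web is then algebraizable as soon as it has more
abelian relations than $d-1$ foliations can carry.

\smallskip
The inequality $\sigma_{r,n}(d)<\rho_{r,n}(d)$ holds exactly for those $d$
for which \cite{PT} obtains algebraizability. So the theorem contains that
result, and the exceptional value $q(d)=2n-3$ appears as an isolated zero
coefficient of a power series. We shall also answer a question left open in
\cite{PT}, by proving that semi-extremal webs are algebraic.

\section{Introduction}

We first fix the vocabulary and recall the results that we use. We then
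split the theorem above into more precise statements, describe the method,
and end with some notes on earlier work. Throughout the paper,
\[
r\geq2,\qquad n\geq 2,\qquad m=n-1,\qquad q=d-rm-2\geq0,\qquad e=\max(2m,3).
\]

\subsection{Webs and their rank}

A \emph{$d$-web of type $(r,n)$} on a germ $(M,x_0)$ of complex manifold of
dimension $rn$ is a family $\cT=\{\cF_1,\dots,\cF_d\}$ of regular foliations
of codimension $r$, any $n$ of which have their conormal spaces in direct
sum. Let $u_j:M\to\C^r$ be a submersion defining $\cF_j$. An \emph{abelian
relation} is a $d$-tuple $(u_j^*\phi_j)$ with zero sum, where the $\phi_j$
are germs of holomorphic $r$-forms. It is \emph{complete} if no $\phi_j$ is
identically zero. The \emph{rank} of $\cT$ is the dimension of the space of
its abelian relations.

We write $\rho_q,\sigma_q,\tau_q$ for $\rho_{r,n}(d)$, $\sigma_{r,n}(d)$,
$\tau_{r,n}(d)$, with $\rho_{-1}=0$. Thus the Chern--Griffiths bound is
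\[
\rho_q=\sum_{h\geq0}\binom{r-1+h}{h}\max(q+1-hm,0).
\]
Following \cite{PT}, a web is \emph{semi-extremal} if $q\geq m$ and it has
$(q+1)+r(q+1-m)$ abelian relations with independent $1$-jets at $x_0$.

Let $\rho'_q$ be the number $\rho_q$ with $r$ replaced by $r-1$. We have the
identities
\begin{align}
\frac{1-T^l}{(1-T)^2(1-T^{l-1})}
 &=\sum_{i\geq0}\Big(i+1+\Big\lfloor\frac i{l-1}\Big\rfloor\Big)T^i
 \qquad(l\geq2),\label{floor}\\
\sum_q(\rho_q-\sigma_q)T^q
 &=\frac{T^m+T^{m+1}+\dots+T^{e-2}}{(1-T^m)^r(1-T^{m+1})(1-T^{e-1})},
 \label{rhosigma}\\
\sum_q(\rho_q-\tau_q)T^q&=\frac{T^m}{(1-T)(1-T^m)^r(1-T^{m+1})}.
 \label{rhotau}
\end{align}
They give $\rho'_q\leq\tau_q\leq\sigma_q\leq\rho_q$, and show that
$\tau_q<\rho_q$ if and only if $q\geq m$. By \eqref{rhosigma},
\begin{equation}\label{exception}
\sigma_q=\rho_q\iff q<m,\ \text{ or }\ m\geq2\text{ and }q=2m-1 .
\end{equation}
Indeed, this is clear for $m=1$. For $m\geq2$, adding multiples of $m$ to
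$m,\dots,2m-2$ gives every $q\geq m$ not congruent to $-1$ modulo $m$. For
$j\geq3$ we have $jm-1=(2m-2)+(m+1)+(j-3)m$, whereas $2m-1$ is not reached.

\subsection{Algebraic webs}

Let $\G_{r,n}$ be the Grassmannian of $(n-1)$-planes of $\P^{r+n-1}$. Take
$d$ germs of $r$-dimensional submanifolds, transverse to such a plane at
points in general position in it. The maps sending a nearby plane to its
intersections with these germs define a web on a germ of $\G_{r,n}$, called
a \emph{Grassmannian web}. It is \emph{algebraic Grassmannian} if the germs
lie on a reduced projective variety of pure dimension $r$ and degree $d$. A
web isomorphic to one of the latter is \emph{algebraizable}. We shall use
the converse of Abel's theorem, due to Griffiths \cite{Gr}; see
\cite[Th\'eor\`eme 1.11]{PT}.

\begin{theorem}\label{abel}
A Grassmannian web with a complete abelian relation is algebraic
Grassmannian.
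\end{theorem}

The next notion is a smooth version of the incidence webs of \cite{PT,Pi}.

\begin{definition}\label{incidence}
Let $Y$ be a smooth projective variety of dimension $r+1$, $C\subset Y$ a
smooth rational curve with normal bundle $\cO(n-1)^{\oplus r}$, and
$B\subset Y$ a reduced hypersurface meeting $C$ transversally in exactly $d$
points. The Hilbert scheme of $Y$ is smooth of dimension $rn$ at $C$, and
the $d$ points of intersection of a nearby curve with $B$ define a web on
it. We call it an \emph{algebraic incidence web}.
\end{definition}

\begin{definition}
A germ of web is \emph{weakly algebraic} if, in suitable local coordinates,
each foliation is defined by a submersion whose components are algebraic
functions. A web is \emph{transcendental} if it has a representative none of
whose germs is weakly algebraic.
\end{definition}

Algebraizable webs and algebraic incidence webs are weakly algebraic.

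\subsection{Algebraicity results}

\begin{theorem}\label{A}
A $d$-web of type $(r,n)$ of rank greater than $\max(\rho_{q-1},\sigma_q)$
is algebraizable.
\end{theorem}

\begin{theorem}\label{B}
Let $\cT$ be a $d$-web of type $(r,n)$ on $(M,x_0)$, of rank greater than
$\max(\rho_{q-1},\tau_q)$. At every point of a dense open subset of $M$, it
is isomorphic to an algebraic incidence web, and its abelian relations are
induced by rational $r$-forms on the hypersurface $B$.
\end{theorem}

\begin{theorem}\label{C}
If $\cT$ is semi-extremal, the conclusion of Theorem \ref{B} holds at $x_0$
itself, whatever the rank.
\end{theorem}

Pirio and Tr\'epreau represent a semi-extremal web by an analytic family of
rational normal curves and $d$ germs of hypersurfaces in its Blaschke
variety. They ask \cite[Section 4.2]{PT} whether these data are algebraic.
The answer is yes: the proof of Theorem \ref{C} exhibits them as the images
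of the deformations of $C$, and of germs of $B$, under a rational map
defined on $Y$.

\begin{theorem}\label{D}
For all $r\geq2$, $n\geq2$ and $q\geq0$, there exist $d$-webs of type
$(r,n)$ of each of the following kinds:
\begin{enumerate}
\item transcendental, of rank at least $\rho_{q-1}$;
\item transcendental, of rank at least $\tau_q$;
\item not algebraizable, of rank at least $\sigma_q$, and semi-extremal if
$q\geq e-1$.
\end{enumerate}
\end{theorem}

Theorems \ref{A}, \ref{B} and \ref{D} together give the theorem stated at
the beginning. For $(r,n)=(2,2)$, the largest ranks are as follows.
\[
\begin{array}{l|ccccccccccc}
d&4&5&6&7&8&9&10&11&12&13&14\\ \hline
\text{all webs}&1&4&10&20&35&56&84&120&165&220&286\\
\text{not algebraizable}&1&3&8&15&27&42&64&90&125&165&220\\
\text{transcendental}&1&3&7&13&22&35&56&84&120&165&220
\end{array}
\]

\begin{corollary}
{\rm(a)} For given $(r,n)$ and $d$ large, every $d$-web of rank greater than
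$\rho_{r,n}(d-1)$ is algebraizable.

{\rm(b)} For $q\geq n-1$, all semi-extremal $d$-webs of type $(r,n)$ are
algebraizable if and only if $q\leq\max(2n-4,1)$.
\end{corollary}

\begin{proof}
Comparing poles at $T=1$, we see that $\sigma_q/\rho_q$ tends to
$em/(n(e-1))<1$, while $\rho_{q-1}/\rho_q$ tends to $1$. This gives (a). If
$m\leq q\leq e-2$, then $q<2m$, so a semi-extremal web has rank $\rho_q$,
and Theorem \ref{A} applies by \eqref{exception}. For $q\geq e-1$ use
Theorem~\ref{D}.
\end{proof}

\subsection{The method}

The canonical method of \cite{PT} builds a variety of dimension $r+1$ out of
the abelian relations. It needs all the relations of valuation $0$ and $1$,
and our hypotheses do not provide them. We proceed in the opposite order.

In Chapter 2 we show that a rank greater than $\rho_{q-1}$ already
determines the geometry of the normals. In Chapter 3 we construct, from this
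geometry alone, a manifold $X$ of dimension $r+1$ containing a rational
curve $C$ and a hypersurface $Z$. The abelian relations are then the
sections of $K_X(Z)$. In Chapter 4 we bound the number of these sections by
$\sigma_q$ when $X$ carries a certain obstruction, and by $\tau_q$ when $X$
is not an open part of a projective variety. Chapter 5 gives the examples.
The classification of extremal varieties in \cite{PT2}, on which \cite{PT}
depends, is not used.

\subsection{Notes on the origin of the problem and of the tools}

The algebraization problem in higher codimension was posed by Chern and
Griffiths, who studied the normals for $r=2$ in \cite{CG}. H\'enaut
\cite{He} considered the case $n=2$; see the discussion in \cite{PT}. In
codimension one and dimension at least three, Tr\'epreau \cite{Tr},
extending a theorem of Bol, proved that semi-extremal webs are
algebraizable. For $r\geq2$, the algebraization theorems of \cite{PT} assume
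maximal rank. Non-algebraizable webs of maximal rank were found by Goldberg
\cite{Go} for $r=2$ and $q=0$, and by Pirio \cite{Pi} for $q=2n-3$, when
$n\in\{3,4\}$ or when $r=2$ and $n\in\{5,6\}$.

Chapter 2 develops the contraction argument behind the Chern--Griffiths
bound. The manifold $X$ is a twistor space in the sense of Penrose
\cite{Pe}; for a semi-extremal web, the foliation which defines it is the
one in \cite[Proposition 3.11]{PT}. That finitely many integrable members of
a polynomial family of distributions force integrability is familiar for
Veronese webs \cite{BD}. Lemma \ref{formal} is a simple case of the
convergence results related to the formal principle \cite{Hi}. In
Proposition \ref{gap} we degenerate an obstruction to a single extremal
term. This idea is borrowed from the study of submaximal symmetry by
Kruglikov and The \cite{KT}. Finally, a neighbourhood of a rational curve
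may have as many independent meromorphic functions as its dimension without
being algebraic \cite{Lv,FLS}. The bound $\tau_q$ serves to exclude this.

\section{Constant webs of high rank}

In this chapter $\cT$ is a constant web on a vector space $V$ of dimension
$rn$. It is given by subspaces $W_j\subset V^*$ of dimension $r$, any $n$ of
which are in direct sum. Let $\Omega_j$ generate $\bigwedge^rW_j$. The space
$R(h)$ of abelian relations homogeneous of degree $h$ consists of the
families $(\Omega_j\otimes f_j)$ with zero sum, where $f_j\in\Sym^hW_j$. We
prove that, unless the $W_j$ are in a very special position, each $R(h)$
obeys the bound which holds for $d-1$ foliations.

\subsection{Relations of minimal support}

A \emph{$k$-relation} is a family of tensors $\phi_j\in W_j^{\otimes k}$
with zero sum in $(V^*)^{\otimes k}$. Its \emph{support} is the set of $j$
with $\phi_j\neq0$. An element of $R(h)$ is an $(r+h)$-relation. The
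contraction $\iota_v$ of the first factor with $v\in V$ takes $k$-relations
to $(k-1)$-relations. We put $W_J=\sum_{j\in J}W_j$. The first lemma is also
valid for $r=1$.

\begin{lemma}\label{support}
The support of a nonzero $k$-relation has at least $km+2$ elements.
\end{lemma}

\begin{proof}
This is clear for $k=0$. Let $k\geq1$, let $I$ be the support, and choose
$i\in I$ and $J\subset I\setminus\{i\}$ with $|J|=\min(m,|I|-1)$. Since
$W_i\cap W_J=0$, some $v\in W_J^\perp$ satisfies $\iota_v\phi_i\neq0$. By
induction $|I\setminus J|\geq(k-1)m+2$. In particular
$|I\setminus J|\geq 2$, so $|J|=m$, and the lemma follows.
\end{proof}

\begin{lemma}\label{span}
Suppose that an element of $R(h)$ has a support $I$ with $(r+h)m+2$
elements. Let $J\subset I$ have $m$ elements and let $0\neq v\in W_J^\perp$.
Then the spaces $W_j\cap v^\perp$, $j\in I\setminus J$, span a space of
dimension $(r-1)n$.
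\end{lemma}

\begin{proof}
For $j\notin J$ we have $V^*=W_j\oplus W_J$. So $W_j\cap v^\perp$ has
dimension $r-1$, and $\iota_v\Omega_j$ generates its top exterior power. Any
$n$ of these spaces are in direct sum. Suppose that $v'$ is orthogonal to
$n$ of them, with indices in $I\setminus J$. Applying $\iota_{v'}\iota_v$ to
the relation gives an $(r+h-2)$-relation whose support has at most
$(r+h-2)m+1$ elements. It is zero by Lemma \ref{support}. Hence $v'$ is
orthogonal to $W_j\cap v^\perp$ for every $j\in I\setminus J$.
\end{proof}

\subsection{The geometry of the normals}

The constant web $\cT$ is \emph{almost Grassmannian} if there is an
isomorphism $V^*\simeq E\otimes\C^n$, with $\dim E=r$, such that
$W_j=E\otimes p_j$ for vectors $p_j\in\C^n$. The points $[p_j]\in\P^m$ are
then in general position. If moreover they lie on a rational normal curve,
we say that $\cT$ is \emph{of Castelnuovo type}.

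As Akivis observed (see \cite[Lemme 3.3]{PT}), any $n+1$ of the $W_j$ admit
such a decomposition, unique up to $GL(E)\times GL_n$. It is obtained by
projecting $W_{n+1}$ onto the factors of $V^*=W_1\oplus\dots\oplus W_n$. So,
for $d\geq n+2$, the web is almost Grassmannian if all its subwebs of order
$n+2$ are. Since $n+2$ points in general position lie on a unique rational
normal curve, a web of order $d\geq n+3$ is of Castelnuovo type if all its
subwebs of order $n+3$ are.

\begin{lemma}\label{segre}
Let $J$ and $K$ be disjoint sets of $m$ and $n+2$ indices. Suppose that, for
every nonzero $v\in W_J^\perp$, the spaces $W_j\cap v^\perp$, $j\in K$, span
a space of dimension $(r-1)n$. Then the subweb indexed by $K$ is almost
Grassmannian.
\end{lemma}

\begin{proof}
Say $K=\{1,\dots,n+2\}$. Put $E=V^*/W_J$ and let $i_j:E\to W_j$ be the
inverse of the projection. Write
$i_j=\sum_{\alpha=1}^n i_\alpha A_{j\alpha}$, where the $A_{j\alpha}$ are
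endomorphisms of $E$. The hypothesis says that
$i_j(E')\subset\bigoplus_{\alpha\leq n} i_\alpha(E')$ for every hyperplane
$E'\subset E$. Thus each $A_{j\alpha}$ preserves all hyperplanes, and is a
scalar.
\end{proof}

We shall use Castelnuovo's lemma \cite[Chapter 4, \S3]{GH}: \emph{a set of
at least $2m+3$ points in general position in $\P^m$ which imposes at most
$2m+1$ conditions on quadrics lies on a rational normal curve.}

\begin{lemma}\label{critical}
The web $\cT$ is of Castelnuovo type in each of the following cases:
\begin{enumerate}
\item[(a)] $r+h\geq3$, $d=(r+h)m+2$ and $R(h)\neq0$;
\item[(b)] $r=2$, $d\geq2m+3$ and $\dim R(0)\geq d-2m-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
In both cases $d\geq2m+3$, so every set $K$ of $n+2$ indices is disjoint
from some set $J$ of $m$ indices. In case (a), a nonzero element of $R(h)$
has full support, and Lemma \ref{span} gives the hypothesis of Lemma
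\ref{segre}. In case (b), any $2m+2$ of the $\Omega_j$ are dependent. We
obtain the same hypothesis by applying Lemma \ref{span} to $J\cup K'$, for
all $K'\subset K$ with $n+1$ elements. So $\cT$ is almost Grassmannian.

Choose a basis $(\xi_a)$ of $E$, with dual basis $(\epsilon_a)$, and take
$\Omega_j=\bigwedge_a(\xi_a\otimes p_j)$. In an element of $R(h)$, the
polynomial $f_j$ corresponds to some $\tilde f_j\in\Sym^hE$. Evaluate the
relation at the point $\epsilon\otimes u$ on the vectors
$\epsilon_1\otimes u,\dots,\epsilon_r\otimes u$, for arbitrary
$u\in(\C^n)^*$. This gives
\[
\sum_j\tilde f_j(\epsilon)\,p_j^{\otimes(r+h)}=0\qquad(\epsilon\in E^*).
\]
In case (b), the $p_j^{\otimes2}$ therefore span a space of dimension at
most $2m+1$, and Castelnuovo's lemma applies.

In case (a), we get a nontrivial linear relation among the
$p_j^{\otimes(r+h)}$, which has full support by Lemma \ref{support}. Choose
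any $3m+2$ of the points and divide the others into $r+h-3$ groups of $m$.
Contracting with the equations of the hyperplanes spanned by these groups
gives a relation $\sum c_jp_j^{\otimes3}=0$ supported exactly on the chosen
points. One more contraction, with an arbitrary linear form, gives $m+1$
independent relations among their squares. By Castelnuovo's lemma the chosen
points lie on a rational normal curve. As $3m+2\geq n+3$, all the points do.
\end{proof}

\begin{proposition}\label{constant}
Suppose that $q\geq1$ and that $\cT$ is not of Castelnuovo type. Then
\[
\dim R(h)\leq\binom{r-1+h}h\max(q-hm,0)\qquad\text{for all }h\geq0 .
\]
In particular the rank of $\cT$ is at most $\rho_{q-1}$.
\end{proposition}

\begin{proof}
For $(r,h)=(2,0)$ this is Lemma \ref{critical}(b). Let $r+h\geq3$ and put
$d_h=(r+h)m+2\geq n+3$. If $d<d_h$, then $R(h)=0$ by Lemma \ref{support}.
Otherwise, some subweb of order $d_h$ is not of Castelnuovo type. By Lemma
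\ref{critical}(a), an element of $R(h)$ is determined by its $d-d_h=q-hm$
components outside this subweb.
\end{proof}

\section{The twistor model of a web}

We return to arbitrary webs. We show that those which concern us are defined
by the incidence of rational curves with a hypersurface, in a germ of
manifold along one of the curves. We then express the abelian relations in
these terms.

\subsection{Tangent webs and the normal form}

The conormal spaces of a web $\cT$ at $x$ define a constant web $\cT_x$ on
$T_xM$. The lowest order term at $x$ of an abelian relation of $\cT$ is a
homogeneous relation of $\cT_x$, so the rank of $\cT$ is at most that of
$\cT_x$ for all $x$ near $x_0$; see \cite[Section 3.2]{PT}.

Suppose that $\cT$ satisfies the hypothesis of one of Theorems \ref{A},
\ref{B} and \ref{C}. Then $q\geq m\geq1$, by \eqref{rhotau} or by
definition. For $x$ near $x_0$, either $\cT_x$ has rank greater than
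$\rho_{q-1}$, or it has $q+1$ independent relations of degree $0$. By
Proposition \ref{constant} it is of Castelnuovo type. The tensor
decomposition is determined by $n+1$ foliations and the rational normal
curve by $n+2$, so both depend holomorphically on $x$. Hence there are a
coframe $(\omega_{a,i})$ and functions $\theta_j:M\to\C$, with distinct
values at each point, such that $\cF_j$ is defined by
\begin{equation}\label{normal}
\omega_1(\theta_j)=\dots=\omega_r(\theta_j)=0,
\qquad\text{where}\quad\omega_a(t)=\sum_{i=0}^m t^i\omega_{a,i}.
\end{equation}
This is the normal form obtained in \cite{PT} for semi-extremal webs.

\subsection{Integrability}

\begin{definition}
A \emph{twistor model} consists of a connected manifold $X$ of dimension
$r+1$, a holomorphic map $\mu:M\times\P^1\to X$ and a smooth hypersurface
$Z=Z_1\sqcup\dots\sqcup Z_d$ of $X$, such that for each $x\in M$:
\begin{enumerate}
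\item $\mu$ embeds $\{x\}\times\P^1$ as a curve $C_x$ with normal bundle
$N\simeq\cO(m)^{\oplus r}$, and the natural map $T_xM\to H^0(C_x,N)$ is an
isomorphism;
\item $Z_j$ meets $C_x$ transversally at a single point $\kappa_j(x)$.
\end{enumerate}
The submersions $\kappa_j:M\to Z_j$ define the web of the model.
\end{definition}

The map $\mu$ is then a submersion. We freely shrink $M$ around $x_0$ and
$X$ around $C_{x_0}$.

\begin{proposition}\label{twistor}
A web of the form \eqref{normal} with $q\geq1$ has a twistor model.
\end{proposition}

\begin{proof}
Let $\pi:P=M\times\P^1\to M$ be the projection and $\Theta=\ker d\pi$. The
forms $\omega_a(t)$ define a surjection $TP\to N=\cO(m)^{\oplus r}$, and
they identify $T_xM$ with $H^0(\P^1,N)$. Let $\cE\supset\Theta$ be the
kernel and put $\cD=\cE/\Theta$. The fibre of $\cD$ at $(x,t)$ is the space
of sections of $N$ vanishing at $t$.

The Lie bracket induces a form $\Lambda:\bigwedge^2\cE\to N$. Up to sign,
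its restriction to $\Theta\otimes\cD$ is given by the surjection
$\beta:\cD\to N'=N\otimes\Theta^*$ which sends a section vanishing at $t$
to its derivative at $t$. Put $\cK=\ker\beta$. On each fibre of $\pi$,
\[
\Theta\simeq\cO(2),\quad \cD\simeq\cO(-1)^{\oplus rm},\quad
N'\simeq\cO(m-2)^{\oplus r},\quad\cK\simeq\cO(-2)^{\oplus r(m-1)}.
\]
Let $G_j\subset P$ be the graph of $\theta_j$. The leaves of $\cF_j$, lifted
to $G_j$, are integral manifolds of $\cE$. Their tangent spaces are thus
complements of $\Theta$ in $\cE$ on which $\Lambda$ vanishes.

\smallskip
1) \emph{There is a unique such complement at every point of $P$.} A local
splitting of $\cE\to\cD$ pulls $\Lambda$ back to a section of
$\bigwedge^2\cD^*\otimes N$. Changing the splitting by
$\lambda\in\cD^*\otimes\Theta$ changes this section by
$\pm\lambda\wedge\beta$. Filter the two bundles by means of
$0\to N'^*\to\cD^*\to\cK^*\to0$. On graded pieces,
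$\lambda\mapsto\lambda\wedge\beta$ induces maps
\[
N'^*\otimes\Theta\to{\textstyle\bigwedge^2}N'^*\otimes N,\qquad
\cK^*\otimes\Theta\to\cK^*\otimes N'^*\otimes N,\qquad
0\to{\textstyle\bigwedge^2}\cK^*\otimes N .
\]
They are injective at every point, the first one because $r\geq2$. This
proves uniqueness. It also shows that the cokernel $\mathcal Q$ of
$\lambda\mapsto\lambda\wedge\beta$ is a vector bundle. The obstruction to
existence is a global section of $\mathcal Q$, which vanishes on each $G_j$.

On a fibre of $\pi$, the source and target of the three maps are sums of
copies of $\cO(4-m)$, $\cO(4)$ and $\cO(m+4)$ respectively, and hence so are
their cokernels. Only the first occurs if $m=1$. So a nonzero section of
$\mathcal Q$ on a fibre has at most $m+4$ zeros, and at most $3$ if $m=1$.
Since $d\geq2m+3$, the obstruction vanishes identically. We obtain a
holomorphic subbundle $\tilde\cD\subset\cE$, complementary to $\Theta$, with
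$[\tilde\cD,\tilde\cD]\subset\cE$. Along $G_j$ it is the tangent bundle of
the lifted leaves.

\smallskip
2) \emph{The distribution $\tilde\cD$ is integrable.} Its Frobenius tensor
is a section of $\bigwedge^2\cD^*\otimes\Theta$, which on each fibre is a
sum of copies of $\cO(4)$. It vanishes on the $d\geq5$ graphs $G_j$, hence
everywhere.

\smallskip
3) \emph{The leaf space.} The curve $\{x_0\}\times\P^1$ is nowhere tangent
to this foliation, whose codimension is $r+1$. Choose a $C^\infty$
submanifold $X$ containing the curve, transverse to the leaves and of
complementary dimension. The local first integrals of the foliation give $X$
a complex structure. The exponential map along the leaves, for any
Riemannian metric, gives a retraction $\mu$ of a neighbourhood of the curve
onto $X$, locally constant along the leaves. It is a holomorphic submersion
with $\ker d\mu=\tilde\cD$. For $x$ near $x_0$, the curve $C_x$ is embedded,
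with normal bundle $TP/\cE=N$. As $G_j$ is tangent to the foliation, it is
the inverse image of a smooth hypersurface $Z_j$. Finally, the fibres of
$\kappa_j(x)=\mu(x,\theta_j(x))$ are the leaves of $\cF_j$.
\end{proof}

We keep the notation $\pi$, $\cD$, $G_j$. For a line bundle $A$ on $X$, we
denote by $\nabla:\mu^*A\to\cD^*\otimes\mu^*A$ the derivative along the
fibres of $\mu$. The sections of $A$ near $C_x$ are the solutions of
$\nabla s=0$ near $\pi^{-1}(x)$. The \emph{degree} of $A$ is its degree on
the curves $C_x$.

\subsection{Abelian relations as residues}

The line bundle $L=K_X(Z)$ has degree $d-rm-2=q$.

\begin{proposition}\label{residue}
The map $\Phi\mapsto(\kappa_j^*\Res_{Z_j}\Phi)_j$ is an isomorphism from the
space of sections of $L$ near $C_{x_0}$ onto the space of abelian relations
of the web.
\end{proposition}

\begin{proof}
Let $\phi_j$ be $r$-forms on the $Z_j$, that is, sections of $L|_{Z_j}$. Fix
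$x$. We have $K_X|_{C_x}=K_{C_x}\otimes\det N^*$, a bundle without nonzero
sections. By Serre duality, the values $\phi_j(\kappa_j(x))$ are those of a
section of $L|_{C_x}$, necessarily unique, if and only if
\[
\sum_j\langle\phi_j,\nu\rangle(\kappa_j(x))=0
\qquad\text{for all }\nu\in H^0(C_x,\det N).
\]
The space $H^0(C_x,\det N)$ is spanned by the products
$v_1\wedge\dots\wedge v_r$ with $v_a\in H^0(C_x,N)=T_xM$. So the condition
means that $\sum\kappa_j^*\phi_j$ vanishes at $x$. Hence the map of the
statement is well defined and injective.

Conversely, an abelian relation gives by interpolation a holomorphic section
$\Phi$ of $\mu^*L$, equal to $\mu^*\phi_j$ on $G_j$. Then $\nabla\Phi$
vanishes on every $G_j$. On a fibre of $\pi$ it is a section of a sum of
copies of $\cO(q+1)$, and $q+1<d$. So $\nabla\Phi=0$.
\end{proof}

\subsection{Formal sections}

Let $I$ be the ideal of a curve $C=C_x$, and $A$ a line bundle of degree
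$a$. A nonzero section of $A$ on the formal neighbourhood of $C$ has an
order $h$ along $C$ and a nonzero \emph{leading term} in
$H^0(C,\Sym^hN^*\otimes A)$. Counting leading terms, we see that the formal
sections form a space of dimension at most
\begin{equation}\label{count}
\sum_{h\geq0}h^0(C,\Sym^hN^*\otimes A)=\rho_a=O(a^{r+1}).
\end{equation}

\begin{lemma}\label{formal}
Let $A$ be a line bundle of degree $a\geq0$ on $X$. After shrinking $X$ and
$M$, every formal section of $A$ along any curve $C_x$ comes from a unique
element of $H^0(X,A)$.
\end{lemma}

\begin{proof}
The operator $\nabla$ induces a first order linear differential operator
$\pi_*\mu^*A\to\pi_*(\cD^*\otimes\mu^*A)$ between vector bundles on $M$. A
formal section along $C_x$ gives a formal solution at $x$. The symbol at a
covector $\zeta$ is $s\mapsto\zeta|_\cD\otimes s$. It is injective for every
$\zeta\neq0$, because the spaces $\cD_{(x,t)}$ span $T_xM$.

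The transposed symbol is thus a map of graded modules over the polynomials
in $\zeta$, whose cokernel is supported at the origin. By the
Nullstellensatz it is onto in some degree $k$, at $x_0$ and therefore on a
ball around $x_0$. This means that the differentiated equations express all
derivatives of order $k$ of a solution as holomorphic linear combinations of
those of lower order. So the $(k-1)$-jet $w$ of a formal solution at a point
$x$ of the ball satisfies a system $dw=\gamma w$, where $\gamma$ is a fixed
matrix of holomorphic $1$-forms on the ball. Integrating along the rays from
$x$, we see that $w$ converges and extends to the whole ball.

Hence formal sections converge, and the dimension of their space does not
depend on $x$. It remains to shrink $X$ so that a basis of the sections near
$C_{x_0}$ is defined on $X$.
\end{proof}

\section{Algebraicity results}

In this chapter we prove Theorems \ref{A}, \ref{B} and \ref{C}. By
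Chapter~3, we may assume that the web is given by a twistor model and that
its space of abelian relations is $R=H^0(X,L)$.

\subsection{The bound $\sigma_q$}

The following proposition is the main step towards Theorem \ref{A}.

\begin{proposition}\label{gap}
Suppose that $\dim R>\sigma_q$, and let $C=C_x$ have ideal $I$. Near $C$
there is a line bundle $H_x$ of degree $m$, with $r$ sections which vanish
on $C$ and generate $I\otimes H_x$.
\end{proposition}

\begin{proof}
We first work in the $I$-adic completion of $\cO_X$, a sheaf on $C$. Cover
$C$ by $U=\{t\neq\infty\}$ and $U'=\{t\neq0\}$. On the Stein curves $U$,
$U'$ and $U\cap U'$, sections of $I^k/I^{k+1}$ lift to sections of $I^k$.

\smallskip
1) \emph{The obstructions.} Since $N\simeq\cO(m)^{\oplus r}$, there are
generators $y=(y_1,\dots,y_r)$ of $I$ on $U$, generators $y'$ on $U'$, and a
unit $g$ on $U\cap U'$ with $g|_C=t^m$, such that $y\equiv gy'$ modulo
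$I^2$. Suppose that this congruence holds modulo $I^k$, with $k\geq2$. Then
\[
y-gy'\equiv F(t,y)\pmod{I^{k+1}},
\]
where the components of $F$ are homogeneous polynomials of degree $k$ in
$y$, with coefficients holomorphic on $\C^*$. By adding elements of $I^k$ to
$y$ and to $y'$, we remove the terms in $t^i$ with $i\geq0$ and with
$i\leq m-km$ from the Laurent expansion of $F$. We are left with
\[
F(t,y)=\sum_{0<i<(k-1)m}t^{-i}F_i(y).
\]
Suppose that $F_i(v)$ is proportional to $v$ for all $i$ and all $v\in\C^r$.
Since $r\geq2$, we then have $F=\gamma(t,y)\,y$ with $\gamma$ homogeneous of
degree $k-1$ in $y$. Multiplying $g$ by a lift of $1+\gamma$ gives the
congruence modulo $I^{k+1}$.

\smallskip
2) \emph{A nonzero obstruction implies $\dim R\leq\sigma_q$.} Suppose, on
the contrary, that some $F_i(v)$ is not proportional to $v$. Then
$(k-1)m\geq2$, so $km\geq e$. After the same constant linear change of $y$
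and $y'$, we may assume that the coefficient $c(t)$ of $y_1^k$ in the last
component of $F$ is nonzero.

Give $y_1$ the weight $2$, give $y_2,\dots,y_{r-1}$ the weight $3$, and give
$y_r$ the weight $2k$. Let $\cJ_\nu$ be the ideal generated by the monomials
of weight at least $\nu$. Since $I^k\subset\cJ_{2k}$, the systems $y$ and
$y'$ define the same ideals. This filtration is separated. Its associated
graded sheaf is an $\cO_C$-algebra, polynomial in $y$ on $U$ and in $y'$ on
$U'$, with transition formulas
\[
y_a=t^my'_a\quad(a<r),\qquad y_r=t^my'_r+c(t)\,y_1^k .
\]
In this algebra, $y_1^k$ and $y_r$ span a bundle $\cV$ which is an extension
\[
0\to\cO(-km)\to\cV\to\cO(-m)\to0 ,
\]
and as an $\cO_C$-module the whole algebra is
\[
\bigoplus_{i=0}^{k-1}\cO(-im)\otimes\Sym\cV\otimes
\Sym\big(\cO(-m)^{\oplus(r-2)}\big).
\]
The extension does not split, since $c(t)$ is a nonzero combination of the
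$t^{-i}$ with $0<i<(k-1)m$. Write $\cV=\cO(-a)\oplus\cO(-b)$, with $a\leq b$
and $a+b=(k+1)m$. If we had $a\leq m$, the summand $\cO(-a)$ could not lie
in $\cO(-km)$, so it would map isomorphically onto $\cO(-m)$ and split the
extension. Hence $a\geq m+1$.

By counting leading terms for the filtration $(\cJ_\nu)$, we find that
$\dim R$ is at most the coefficient of $T^q$ in
\[
\frac{1-T^{km}}{(1-T)^2(1-T^m)^{r-1}(1-T^a)(1-T^b)} .
\]
For all $j$ and $l$, the number
$h^0((\Sym^j\cV)(l))=\sum_{i=0}^j\max(l+1-ia-(j-i)b,0)$ is a convex and
symmetric function of $(a,b)$. So the bound does not decrease when we
replace $(a,b)$ by $(m+1,km-1)$. By \eqref{floor}, it does not decrease when
we then replace $km$ by $e$. We obtain $\dim R\leq\sigma_q$, contrary to the
hypothesis.

\smallskip
3) \emph{Convergence.} The process of step 1 therefore never stops, and in
the limit $y=gy'$. The unit $g$ defines a formal line bundle $\hat H$ of
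degree $m$, and the $y_a$ define sections generating $I\otimes\hat H$.

Let $\hat D$ be the smooth formal hypersurface $y_1=0$. By the count
\eqref{count} applied to $\hat D$, we have
$h^0(\hat D,L)\leq\rho'_q<\dim R$. So some nonzero $s\in R$ vanishes on
$\hat D$. An irreducible convergent power series remains irreducible as a
formal series. Hence, at each point of $C$, the formal factor $y_1$ of $s$
is a convergent factor up to a unit. Thus $\hat D$ is the completion of a
smooth analytic hypersurface $D\supset C$. The completion of $H_x=\cO(D)$ is
$\hat H$, and the sections $y_a$ converge by Lemma \ref{formal}.
\end{proof}

\begin{lemma}\label{unique}
Under the same hypothesis, let $A$ be a line bundle of degree $m$ near
$C_x$, with a nonzero section $s$ vanishing on $C_x$. Then $A\simeq H_x$
near $C_x$.
\end{lemma}

\begin{proof}
Since $\cO(m-hm)$ has no nonzero section for $h\geq2$, the order of $s$
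along $C_x$ is one. Its leading term is a nonzero section of the trivial
bundle $N^*\otimes A$, so its divisor $D$ is smooth near $C_x$. Some section
$y$ of $H_x$ has the same leading term, so that $y|_D$ has order at least
two along $C_x$. The normal bundle of $C_x$ in $D$ is
$\cO(m)^{\oplus(r-1)}$, and the same degree argument gives $y|_D=0$. Hence
$s$ and $y$ have the same divisor.
\end{proof}

\subsection{Proof of Theorem \ref{A}}

Put $H=H_{x_0}$, shrink $X$ and $M$ as in Lemma \ref{formal}, and put
$\Gamma=H^0(X,H)$. Let $\Gamma_x$ be the kernel of the restriction
$\Gamma\to H^0(C_x,H)$. The set $\Sigma$ of points $x$ with $\Gamma_x\neq0$
is analytic and contains $x_0$.

Let $x\in\Sigma$. By Lemmas \ref{unique} and \ref{formal}, the map
$s\mapsto ds$ is an isomorphism from $\Gamma_x$ onto
$H^0(C_x,N^*\otimes H)$, which has dimension $r$. For $s\in\Gamma_x$, the
derivative of $x'\mapsto s|_{C_{x'}}$ in a direction
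$v\in T_xM=H^0(C_x,N)$ is $\langle ds,v\rangle$. This pairing gives an
isomorphism
\begin{equation}\label{tangent}
T_xM\simeq\Hom\big(\Gamma_x,H^0(C_x,H)\big).
\end{equation}
So, for $0\neq s\in\Gamma_x$, the equation $s|_{C_{x'}}=0$ defines near $x$
a submanifold contained in $\Sigma$. Its tangent space consists of the
homomorphisms which kill $s$. Since $r\geq2$, these spaces span $T_xM$ as
$s$ varies. Taking for $x$ a smooth point of $\Sigma$, we conclude that
$\Sigma=M$.

Thus $x\mapsto\Gamma_x$ is a holomorphic map $\gamma$ from $M$ to the
Grassmannian of $r$-dimensional subspaces of $\Gamma$. Differentiate the
identity $s(x)|_{C_x}=0$, where $s(x)\in\Gamma_x$ depends holomorphically on
$x$. We find that the composite
\[
T_xM\xrightarrow{\ d\gamma\ }\Hom(\Gamma_x,\Gamma/\Gamma_x)
\subset\Hom\big(\Gamma_x,H^0(C_x,H)\big)
\]
is the opposite of \eqref{tangent}. Therefore $\Gamma\to H^0(C_x,H)$ is
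onto, $\dim\Gamma=r+n$, and $\gamma$ is a local isomorphism.

The system $\Gamma$ now embeds a neighbourhood of $C_{x_0}$ in
$\P^{r+n-1}$, and we may regard $\gamma(x)$ as the $(n-1)$-plane with
equations $\Gamma_x$. This plane cuts $X$ transversally along $C_x$. So it
cuts $Z_j$ transversally at $\kappa_j(x)$, and $\gamma$ carries the web to
the Grassmannian web defined by the $Z_j$.

The rank exceeds $\rho_{q-1}$, so for each $j$ the relations whose $j$-th
component is zero form a proper subspace of $R$. A general relation is
therefore complete, and Theorem \ref{abel} ends the proof. \qed

\subsection{The bound $\tau_q$}

Let $\varphi:X\dashrightarrow\P(R^*)$ be the map defined by $R$. We shall
say that $x$ is general if it lies outside a suitable proper analytic subset
of $M$. Since $\mu$ is a submersion and $\pi$ is proper, a general curve
$C_x$ avoids any given analytic subset of $X$ of codimension at least two.

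\begin{lemma}\label{etale}
Suppose that $\dim R>\max(\rho_{q-1},\tau_q)$.
\begin{enumerate}
\item[(a)] For general $x$, the system $R$ has no base point on $C_x$.
\item[(b)] The generic rank of $\varphi$ is $r+1$.
\item[(c)] Suppose that $R$ has no base point on $C_x$, and that
$\varphi=\chi\circ\psi$ near $C_x$, where $\psi$ is a holomorphic map to a
manifold $Y$ of dimension $r+1$ and $\chi$ is holomorphic near $\psi(C_x)$.
Then $\psi$ is a local isomorphism at every point of $C_x$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Let $D$ be the fixed divisor of $R$. Since
$R\subset H^0(X,L(-D))$, the bound \eqref{count} shows that $L(-D)$ has
degree at least $q$. So a general $C_x$ avoids $D$. It also avoids the rest
of the base locus, which has codimension at least two.

\smallskip
For (b) and (c) we use the following remark. Let $C=C_x$, and let
$\cN\subsetneq N^*$ be a coherent subsheaf. Then
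$\cN=\bigoplus_{i=1}^{r'}\cO(-a_i)$ with all $a_i\geq m$, and either $r'<r$
or some $a_i\geq m+1$. Hence $\sum_hh^0(\Sym^h\cN\otimes L)\leq\tau_q$.
\emph{So the leading terms of the elements of $R$ cannot all come from the
sheaves $\Sym^h\cN\otimes L$.}

\smallskip
(b) Let $r'+1$ be the generic rank, and take $x$ general. By (a), and since
$q\geq1$, the map $\varphi$ is not constant on $C=C_x$. Near a general point
of $C$ there are thus coordinates $(t,z_1,\dots,z_r)$ such that $C=\{z=0\}$
and $\varphi$ depends only on $t,z_1,\dots,z_{r'}$. Let $\cN\subset N^*$ be
the subbundle whose general fibre is the intersection of $N^*$ with the
image of the transpose of $d\varphi$. In our coordinates it is spanned by
$dz_1,\dots,dz_{r'}$. All leading terms are sections of the
$\Sym^h\cN\otimes L$, so $r'=r$.

\smallskip
(c) By (b), $\psi$ is generically a local isomorphism. Suppose that $d\psi$
kills a vector $v\neq0$ at $p\in C_x$. The nearby curves through $p$ sweep
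out a set with nonempty interior, and their tangent directions at $p$ fill
an open set, because $N(-p)$ is globally generated. Choose one of them, $C$,
which is neither tangent to $v$ nor contained in the critical locus of
$\psi$.

Put $f=\psi|_C$ and let $\cN$ be the kernel of
$f^*\Omega^1_Y\to\Omega^1_C$. It is a subbundle of $f^*\Omega_Y^1$ of rank
$r$. The transpose of $d\psi$ embeds $\cN$ as a subsheaf of $N^*$. This
subsheaf is proper, since at $p$ its sections annihilate $v$.

Every $s\in R$ is the pull-back of a section $s_Y$ of $\chi^*\cO(1)$. If $s$
has order $h$ along $C$, then $s_Y$ has multiplicity at least $h$ at $f(t)$
for general $t$, hence for all $t$. Its terms of degree $h$ form a section
of $\Sym^h(f^*\Omega_Y^1)\otimes L$. This section lies in
$\Sym^h\cN\otimes L$ at general points, hence everywhere, and it maps to the
leading term of $s$. This contradicts the remark.
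\end{proof}

\subsection{Proof of Theorems \ref{B} and \ref{C}}

Under the hypothesis of Theorem \ref{B}, $\varphi$ has generic rank $r+1$.
Let us check that, for a semi-extremal web, $R$ has no base point on
$C=C_{x_0}$ and $\varphi$ embeds a neighbourhood of $C$. An element of $R$
of order at least two along $C$ gives a relation with zero $1$-jet. So $R$
has at least
\[
(q+1)+r(q+1-m)=h^0(C,L)+h^0(C,N^*\otimes L)
\]
independent leading terms of order $0$ or $1$, that is, all of them. As
$L|_C$ is very ample and $N^*\otimes L$ is globally generated, the claim
follows.

\smallskip
In both cases, choose a basis $(\Phi_i)_{i\geq0}$ of $R$ such that the
functions $f_i=\Phi_i/\Phi_0$ satisfy
$df_1\wedge\dots\wedge df_{r+1}\neq0$. The Wronskian
\[
\Delta=\Phi_0^{r+2}\,df_1\wedge\dots\wedge df_{r+1}
\]
is a holomorphic section of $K_X\otimes L^{r+2}\subset L^{r+3}$. Let
$\varphi'$ be the map defined by $\Delta$ and by the products of $r+3$
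elements of $R$, and let $Y_0$ be the Zariski closure of its image. The
homogeneous coordinate ring of $Y_0$ embeds in
$\bigoplus_kH^0(X,L^{(r+3)k})$. By \eqref{count}, $Y_0$ is an irreducible
variety of dimension $r+1$.

Let $Y\to Y_0$ be a projective desingularization which is an isomorphism
over the smooth locus of the normalization. Then $\varphi'$ lifts to a
meromorphic map $\psi:X\dashrightarrow Y$. Forgetting $\Delta$ gives a
rational map $\chi$ on $Y$ with $\varphi=\chi\circ\psi$. It is regular at
$\psi(p)$ whenever $\psi$ is holomorphic at $p$ and $p$ is not a base point
of $R$.

\smallskip
In the semi-extremal case, $\varphi'$ embeds a neighbourhood of $C_{x_0}$.
Its lift to the normalization of $Y_0$ is an injective map between normal
spaces of the same dimension, hence an open embedding. So $\psi$ is an open
embedding near $C_{x_0}$.

In the case of Theorem \ref{B}, $\psi$ is holomorphic near a general $C_x$,
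and by Lemma \ref{etale} it is a local isomorphism along this curve. So
$\psi^*TY|_{C_x}=TX|_{C_x}$ is ample, and the natural map
$M\times PGL_2\to\Hom(\P^1,Y)$ is a local isomorphism there. Since
$\dim Y\geq3$, a general deformation of such a very free curve is an
embedding \cite[II.3.14]{Ko}. Hence, for $x$ in a dense open subset of $M$,
$\psi$ is an open embedding near $C_x$.

\smallskip
In either case we identify a neighbourhood of $C_x$ with an open subset of
$Y$. Since $T_xM=H^0(C_x,N)$, the germ $(M,x)$ is that of the Hilbert scheme
of $Y$ at $C_x$. The functions $f_i$ and $\Phi_0^{r+3}/\Delta$ are rational
on $Y$. Regarded as meromorphic $(r+1)$-forms, the sections
\[
\Phi_i=f_i\,\frac{\Phi_0^{r+3}}\Delta\,df_1\wedge\dots\wedge df_{r+1}
\]
are therefore rational. As $R$ has no base point on $C_x$, a general element
of $R$ has polar divisor exactly $Z$ near $C_x$. Let $B$ be the union of the
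components of its polar divisor in $Y$ which meet $C_x$. Then $B$ coincides
with $Z$ near $C_x$, and the web is the incidence web of $(Y,C_x,B)$. By
Proposition \ref{residue} and Lemma \ref{formal}, its abelian relations are
induced by the residues along $B$ of the elements of $R$, which are rational
forms. \qed

\section{Examples}

We now prove Theorem \ref{D}. One family of webs provides all the examples.
Let $M$ be a neighbourhood of $0$ in the space of $r$-tuples
$(y_1(t),\dots,y_r(t))$ of polynomials of degree at most $m$. Fix distinct
numbers $t_1,\dots,t_d\in\C^*$, numbers $\lambda_1,\dots,\lambda_d$, and a
germ $f$ of holomorphic function at $0\in\C$. The submersions
\begin{equation}\label{example}
u_j=\big(y_1(t_j),\ \dots,\ y_{r-1}(t_j),\
y_r(t_j)+\lambda_jf(y_1(0))\big)
\end{equation}
define a $d$-web of type $(r,n)$, since any $n$ of them form a system of
coordinates. When $\lambda_j=1/t_j$ for all $j$, we denote this web by
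$\cT_f$. We put $k=e/m$, so that $k=2$ if $n\geq3$ and $k=3$ if $n=2$.

\subsection{Abelian relations}

Write $y_1(t)=\sum x_it^i$ and $y_r(t)=\sum z_it^i$, with $x_{m+1}=0$. Put
$\eta(t)=y_r(t)+f(x_0)/t$. With $d$ denoting the differential on $M$, set
\begin{equation}\label{coframe}
\begin{aligned}
\omega_a(t)&=dy_a(t)\qquad(a<r),\\
\omega_r(t)&=d\eta(t)-\frac{f'(x_0)}t\,dy_1(t)
=\sum_{i=0}^m\big(dz_i-f'(x_0)\,dx_{i+1}\big)t^i .
\end{aligned}
\end{equation}
Then $\cT_f$ has the form \eqref{normal}, with $\theta_j=t_j$.

\begin{lemma}\label{rank}
The rank of $\cT_f$ is at least $\tau_q$. If $f(s)=s^k$, it is at least
$\sigma_q$, and $\cT_f$ is semi-extremal when $q\geq e-1$.
\end{lemma}

\begin{proof}
The form
$\Omega(t)=dy_1(t)\wedge\dots\wedge dy_{r-1}(t)\wedge d\eta(t)
=\bigwedge_a\omega_a(t)$
is polynomial in $t$, of degree at most $rm$. Let $F$ be a function of
$(t,y_1,\dots,y_{r-1},\eta)$ such that $F(t)=F(t,y_1(t),\dots,\eta(t))$ is
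polynomial in $t$, of degree at most $q$. Then $F\Omega$ has degree at most
$d-2$, so
\[
\sum_{j=1}^d\frac{F(t_j)\,\Omega(t_j)}{\prod_{i\neq j}(t_j-t_i)}=0 .
\]
This is an abelian relation. It is nonzero if $F\neq0$, because $q<d$.

The polynomial $w(t)=t\eta(t)$ has degree at most $n$. Give $t$ the weight
$1$, the $y_a$ the weight $m$, and $w$ the weight $n$. We may take for $F$
any monomial in $t,y_1,\dots,y_{r-1},w$ of weight at most $q$. There are
$\tau_q$ of them, and they are independent.

If $f(s)=s^k$, then $\zeta(t)=(w(t)-y_1(t)^k)/t$ is also a polynomial, of
degree at most $e-1$. Give it the weight $e-1$. Since $y_1^k=w-t\zeta$, the
polynomial ring $\C[t,y_1,\dots,y_{r-1},\zeta]$ is free over
$\C[t,y_2,\dots,y_{r-1},w,\zeta]$, with basis $1,y_1,\dots,y_1^{k-1}$. So
the monomials in $t,y_1,\dots,y_{r-1},w,\zeta$ of degree less than $k$ in
$y_1$ are independent. Those of weight at most $q$ number $\sigma_q$.

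Suppose moreover that $q\geq e-1$. At $0\in M$, the linear parts of $w$ and
$\zeta$ are $ty_r(t)$ and $y_r(t)$. Take for $F$ the $t^i$ with $i\leq q$,
the $t^iy_a$ with $a<r$ and $i\leq q-m$, the $t^iw$ with $i\leq q-n$, and
$\zeta$. We obtain $(q+1)+r(q+1-m)$ relations with independent $1$-jets.
\end{proof}

\subsection{A web which is not Grassmannian}

\begin{lemma}\label{nonflat}
If $f(s)=s^k$, the web $\cT_f$ is not isomorphic to a Grassmannian web.
\end{lemma}

\begin{proof}
At an $n$-dimensional subspace $\Pi\subset\C^{r+n}$, the cotangent space of
$\G_{r,n}$ is $\Pi^\perp\otimes\Pi$. The conormal spaces of a Grassmannian
web have the form $\Pi^\perp\otimes p_j$. For a nonzero linear form $\xi$,
the submanifold $\{\Pi\subset\ker\xi\}$ has conormal space $\xi\otimes\Pi$
at each of its points.

Suppose that $\cT_f$ is isomorphic to a Grassmannian web. Since $d\geq n+1$,
the tensor decomposition just described agrees with the one given by
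\eqref{coframe}. Hence there is a submanifold of codimension $n$ through
$0$, with conormal space $\langle dz_0,\dots,dz_m\rangle$ at $0$, on which
$\omega_r(t)=\sum_{a<r}b_a\omega_a(t)$ for functions $b_a$ independent of
$t$. It is a graph over the space of $(y_1,\dots,y_{r-1})$. Restricting to
$y_2=\dots=y_{r-1}=0$, we get functions $z_i$ and $b$ of $x_0,\dots,x_m$
with $dz_i=b\,dx_i+f'(x_0)\,dx_{i+1}$. So
\[
db\wedge dx_i+f''(x_0)\,dx_0\wedge dx_{i+1}=0\qquad(0\leq i\leq m).
\]
If $m\geq2$, the equation with $i=1$, multiplied by $dx_1$, gives $f''=0$.
If $m=1$, that equation shows that $b$ depends only on $x_1$; the one with
$i=0$ then gives $b'(x_1)=f''(x_0)$, so $f'''=0$. Both conclusions
contradict the choice of $k$.
\end{proof}

\subsection{Transcendental webs}

For $j\leq n+1$ put $c_j=\prod_{i\leq n+1,\,i\neq j}(t_j-t_i)^{-1}$, so that
$\sum c_jp(t_j)=0$ for every polynomial $p$ of degree at most $m$. Put
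$c=\sum_{j\leq n+1}c_j\lambda_j$.

\begin{lemma}\label{transc}
If $c\neq0$ and $f$ satisfies no algebraic differential equation, the web
\eqref{example} is transcendental.
\end{lemma}

\begin{proof}
Fix any point of $M$, and let $M'$ be the submanifold through it on which
$u_4,\dots,u_{n+1}$ are constant. On $M'$ we have coordinates $(u_2,u_3)$,
and $\cF_1$ is given by a system $du_3=A(u_2,u_3)\,du_2$. Expand the columns
of $A$ as Taylor series in $u_2$ at the chosen point. The coefficients are
vector fields on the space of leaves of $\cF_3$. Their linear span
$\mathfrak a$ over $\C$ does not depend on the choice of the submersions
defining the foliations. If the germ of the web is weakly algebraic, we can
compute $\mathfrak a$ with algebraic submersions. So, in suitable
coordinates on this leaf space, all elements of $\mathfrak a$ have algebraic
components.

Now compute $\mathfrak a$ with \eqref{example}. Let $(\epsilon_a)$ be the
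standard basis of $\C^r$. We have
\[
\sum_{j\leq n+1}c_ju_j=c\,f(x_0)\,\epsilon_r .
\]
By Lagrange interpolation, $x_0=y_1(0)$ is an affine function on $M'$ of the
first components of $u_2$ and $u_3$, and both coefficients are nonzero.
Along a leaf of $\cF_1$ in $M'$, the polynomial $y_1$ varies by multiples of
$Q(t)=(t-t_1)\prod_{j=4}^{n+1}(t-t_j)$. Hence
\[
Q(t_2)\,A\epsilon_1=Q(t_3)\,\epsilon_1+\frac{c\,Q(0)}{c_3}f'(x_0)\,\epsilon_r .
\]
Differentiating with respect to the first component of $u_2$, we see that
$\mathfrak a$ contains $f^{(i)}(x_0)\epsilon_r$ for all $i\geq2$, where
$x_0$ is now a nonconstant affine function of $u_3$.

If the germ were weakly algebraic, the $r+1$ functions
$f^{(i)}(x_0)/f''(x_0)$, $3\leq i\leq r+3$, would be algebraic functions of
$r$ coordinates. They would then be algebraically dependent, and $f$ would
satisfy an algebraic differential equation.
\end{proof}

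\begin{proof}[Proof of Theorem \ref{D}]
By H\"older's theorem \cite{Ho}, the function $f(s)=\Gamma(1+s)$ satisfies
no algebraic differential equation.

For (1), take this $f$ and $\lambda=(1,0,\dots,0)$, so that $c=c_1\neq0$.
The last $d-1$ foliations form a constant web of Castelnuovo type, which has
rank $\rho_{q-1}$ by \cite[Lemme 2.3]{PT}. Lemma \ref{transc} applies.

For (2), take $\cT_f$ with the same $f$. Here
$c=(-1)^n/(t_1\cdots t_{n+1})\neq0$, and Lemmas \ref{rank} and \ref{transc}
apply.

For (3), take $\cT_f$ with $f(s)=s^k$, and use Lemmas \ref{rank} and
\ref{nonflat}.
\end{proof}

\end{document}
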